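\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\balpha}{{\boldsymbol \alpha}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[The geometric Painlev\'e property]
{An elementary proof of the geometric Painlev\'e property
for parabolic connections of spectral type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inaba and Saito proved that the isomonodromic deformation of stable regular
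singular parabolic connections of a given spectral type has the geometric
Painlev\'e property. We derive their theorem from Ehresmann's construction and
linear ordinary differential equations. No moduli space of representations and
no properness of a Riemann--Hilbert morphism are used, and the numerical
restrictions on the genus, the rank and the number of poles disappear.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the universal family $(\cC,\tilde{\bt})$ of $n$-pointed smooth
projective curves of genus $g$ over a smooth covering $T$ of their moduli stack.
In \cite{IS}, M.~Inaba and M.-H.~Saito introduced the moduli space
\[
 \pi\colon M=M^{\balpha}_{\cC/T}(d,(r^{(i)}_j))\longrightarrow T
\]
of $\balpha$-stable regular singular parabolic connections of rank $r$, degree
$d$ and spectral type $(r^{(i)}_j)$. For weights $\balpha$ such that
semistability implies stability, they defined a splitting
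$D'\colon\pi^*\Theta_T\to\Theta_M$ of the tangent map of $\pi$, whose image is
the tangent bundle of the isomonodromic foliation $\cF$. Their main theorem
\cite[Theorem 4.1]{IS} says that $\cF$ has the \emph{geometric Painlev\'e
property} of \cite{IISA}: every path in $T$ lifts uniquely into a leaf, starting
from any prescribed point over its origin. They assume $rn-2r-2>0$ for $g=0$,
$n>1$ for $g=1$, and $n>0$ for $g\geq 2$.

Their proof is a reduction to the case of full flags, which is
\cite[Theorem 2.3]{Inaba}. That theorem rests on the properness of the
Riemann--Hilbert morphism to the character variety, proved in \cite{IIS} for
rank two on $\mathbf{P}^1$ and in \cite{Inaba} in general. Properness is the
hard step. It requires elementary transforms, an argument of Langton type, a
compactification of the moduli space and a lemma of Fujiki. As pointed out in
\cite[Remark 2.1]{IS}, another route to properness is D.~Yamakawa's analytic
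isomorphism with a moduli space of filtered local systems, constructed in
\cite{Yamakawa} as a multiplicative quiver variety.

In this paper we prove the theorem directly, for all exponents and without the
numerical assumptions (Theorem \ref{thm:gpp}). Over a small ball $S\subset T$
with center $o$, there are diffeomorphisms $h_x\colon\cC_o\to\cC_x$ which are
holomorphic near the marked points. A parabolic connection can be pulled back by
such a map, and this gives a map \emph{of sets}
\[
 \Phi\colon\pi^{-1}(S)\longrightarrow\pi^{-1}(o).
\]
It is bijective on each fiber of $\pi$ (Proposition \ref{prop:pull}), and
parallel transport shows that it is constant along the isomonodromic flows
(Lemma \ref{lem:const}). So each level set of $\Phi$ is the graph of a section
over the whole of $S$. Near each point of $S$ this section coincides with a
local solution of the isomonodromy equation, and therefore it is a solution on
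all of $S$. We never have to check that $\Phi$ is continuous.

The ingredients have a history. Gluing a fixed germ of a connection at each pole
to a fixed local system is B.~Malgrange's construction of the universal
isomonodromic deformation \cite{Malgrange}, adapted to arbitrary genus by V.~Heu
\cite{Heu}; see also \cite[\S4.2]{BHH}. This is the earlier work closest to
ours. A $C^\infty$ approach to isomonodromy is developed by P.~Boalch in
\cite{Boalch}. S.~Cao \cite{Cao} transports filtered connections by
diffeomorphisms holomorphic near the poles, and notes that flat subbundles and
their parabolic degrees are preserved. The deduction of the Painlev\'e property
from an analytic isomorphism with a space of monodromy data is also well known;
see \cite{IISA} and \cite{APT}. Our point is that a bijection of sets suffices.
Because of this, the gluing is needed on only one curve at a time. We do not
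construct a universal isomonodromic family, a holomorphic classifying map for
such a family, or a second moduli space.

From \cite{IS} and \cite{Inaba} we take only the objects which the theorem is
about, namely the manifold $M$ and the splitting $D'$. They are recalled in \S1.
Even the integrability of $D'$ is not assumed, since it comes out of the proof,
which occupies \S2 and \S3. The dimension formula and the symplectic form of
\cite{IS} are not needed and are not treated here.

\section{Definition of the moduli space and of the isomonodromic vector fields}

We fix integers $r>0$ and $d$. For $1\leq i\leq n$ we fix positive integers
$r^{(i)}_0,\ldots,r^{(i)}_{s_i-1}$ with sum $r$ and rational weights
$0<\alpha^{(i)}_1<\cdots<\alpha^{(i)}_{s_i}<1$, all the $\alpha^{(i)}_j$ being
distinct. Let $C$ be a smooth projective curve over $\C$ with distinct marked
points $\bt=(t_1,\ldots,t_n)$.

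\begin{Definition}
A \emph{parabolic connection} $P=(E,\nabla,\{l^{(i)}_j\})$ on $(C,\bt)$, with
exponents $\nu^{(i)}_j\in\C$, consists of
\begin{itemize}
\item[(1)] a vector bundle $E$ of rank $r$ and degree $d$ on $C$,
\item[(2)] a connection $\nabla\colon E\to E\otimes\Omega^1_C(t_1+\cdots+t_n)$,
\item[(3)] flags $E|_{t_i}=l^{(i)}_0\supset\cdots\supset l^{(i)}_{s_i}=0$ with
 $\dim l^{(i)}_j/l^{(i)}_{j+1}=r^{(i)}_j$ and
 $(\res_{t_i}(\nabla)-\nu^{(i)}_j)(l^{(i)}_j)\subset l^{(i)}_{j+1}$.
\end{itemize}
It is \emph{$\balpha$-stable} if $\mu(F)<\mu(E)$ for every $\nabla$-invariant
subbundle $0\neq F\subsetneq E$, where
\[
 \mu(F)=\frac{1}{\rank F}\biggl(\deg F+\sum_{i=1}^n\sum_{j=1}^{s_i}
 \alpha^{(i)}_j\dim\frac{F|_{t_i}\cap l^{(i)}_{j-1}}{F|_{t_i}\cap l^{(i)}_j}
 \biggr).
\]
Semistability is defined with $\leq$ in place of $<$.
\end{Definition}

For an invariant subbundle $F$, the residue theorem applied to $\det F$ gives
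\begin{equation}\label{eq:deg}
 \deg F=-\sum_{i=1}^n\Tr\bigl(\res_{t_i}(\nabla)\colon F|_{t_i}\to F|_{t_i}\bigr).
\end{equation}
Algebraic and holomorphic vector bundles on $C$ form equivalent categories
\cite{Serre}. A holomorphic logarithmic connection is also algebraic, because
its matrix in a rational frame is meromorphic on $C$. So we may work with
holomorphic parabolic connections.

Let $T$ be a smooth algebraic scheme as in the introduction, with family
$f\colon\cC\to T$ and disjoint sections
$\tilde{\bt}=(\tilde t_1,\ldots,\tilde t_n)$. We regard the moduli scheme $M$ of
\cite[\S1]{IS} as a complex manifold. The points of $M_x=\pi^{-1}(x)$ are the
isomorphism classes of $\balpha$-stable parabolic connections on
$(\cC_x,\tilde{\bt}_x)$, with arbitrary exponents.

Assume that $\balpha$-semistability implies $\balpha$-stability. Let $v$ be an
algebraic vector field on an affine open set $U\subset T$. Its lift $D'(v)$ to
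$\pi^{-1}(U)$ is defined in two steps.

First let $Y$ be the part over $U$ of the fine moduli space of connections with
full flags which are stable for an auxiliary weight $\balpha'$. Put
$Y[\epsilon]=Y\times\Spec\C[\epsilon]/(\epsilon^2)$, and make it a $T$-scheme
through $Y[\epsilon]\to U[\epsilon]\xrightarrow{v}T$. The \emph{horizontal lift}
is an extension $(\cE,\{l^{(i)}_j\})$ of the universal family to
$\cC\times_TY[\epsilon]$ whose relative connection is induced by a connection
\[
 \cE\longrightarrow\cE\otimes\Omega^1_{\cC\times_TY[\epsilon]/Y}(\log\tilde{\bt})
\]
which has zero curvature and preserves the subsheaves
\begin{equation}\label{eq:sub}
 \ker\bigl(\cE\longrightarrow\cE|_{\tilde t_i}/l^{(i)}_j\bigr).
\end{equation}
Its classifying morphism $Y[\epsilon]\to Y$ is a vector field $D(v)$ lifting $v$
(\cite[Proposition 8.1]{Inaba}; see also \cite[Definition 3.3]{Komyo}).

Secondly, let $p\colon\tilde M\to\pi^{-1}(U)$ be the flag bundle which
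parameterizes the refinements of $\{l^{(i)}_j\}$ to full flags. In
\cite[\S4]{IS}, $\balpha'$ is chosen so that $\tilde M\subset Y$. The field
$D(v)$ is tangent to $\tilde M$, and $D'(v)$ is defined as its projection by $p$.

The following lemma restates this definition without dual numbers. It is the
only property of the lift $D'(v)$ that we use.

\begin{Lemma}\label{lem:def}
Let $c\colon\Delta\to M$ be an integral curve of $D'(v)$, where
$\Delta\subset\C$ is a disc with coordinate $u$. After $\Delta$ is shrunk around
any given point, there is a flat logarithmic connection $(\cE,\nabla)$ on the
surface $\cC_\Delta=\cC\times_T\Delta$, with flags of subbundles
$l^{(i)}_j\subset\cE|_{\tilde t_i}$, whose restriction to the fiber over $u$
represents $c(u)$. In local coordinates $(z,u)$ with $\tilde t_i=\{z=0\}$, and in
a frame which makes the $l^{(i)}_j$ constant, we have
\begin{equation}\label{eq:local}
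 \nabla=d+A(z,u)\frac{dz}{z}+B(z,u)\,du,
 \qquad B(0,u)\,l^{(i)}_j\subset l^{(i)}_j,
\end{equation}
with $A$ and $B$ holomorphic.
\end{Lemma}

\begin{proof}
Locally $c=p\circ\tilde c$ for an integral curve $\tilde c$ of $D(v)$ in
$\tilde M$. Pull back the universal family by $\tilde c$, and write its relative
connection locally as $d+A(z,u)\,dz/z$. (Away from the poles we take a fiber
coordinate $z$ without zeros.)

That $\tilde c$ is an integral curve means that
$D(v)\circ(\tilde c\times\mathrm{id})\colon\Delta[\epsilon]\to Y$ is the map
$\tilde c(u+\epsilon)$. So the horizontal lift pulls back to our family with
$u+\epsilon$ substituted for $u$. Since $\epsilon\,d\epsilon=0$, its connection
matrices have the form
\[
 A(z,u+\epsilon)\frac{dz}{z}+B(z,u)\,d\epsilon
\]
with $B$ holomorphic. For any function $G(z,u)$, the coefficient of $d\epsilon$
in $d(G(z,u+\epsilon))$ equals the coefficient of $du$ in $dG$. Applying this to
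the changes of coordinates and of frames, we see that the matrices
$A\,dz/z+B\,du$ patch to a connection on $\cC_\Delta$. It is flat, because both
connections have the same flatness equation
$\partial_uA-z\partial_zB+[B,A]=0$. The preservation of \eqref{eq:sub} gives
$B(0,u)\,l^{(i)}_j\subset l^{(i)}_j$. Finally we forget the refinement of the
flags.
\end{proof}

\section{Pull-back of parabolic connections by homeomorphisms}

\begin{Definition}\label{def:iso}
A homeomorphism $h\colon(C,\bt)\to(C',\bt')$ is \emph{admissible} if, for each
$i$, $h(t_i)=t'_i$ and $h$ is biholomorphic near $t_i$. Let
$P=(E,\nabla,\{l^{(i)}_j\})$ and $P'=(E',\nabla',\{(l')^{(i)}_j\})$ be parabolic
connections on $(C,\bt)$ and $(C',\bt')$. An \emph{$h$-isomorphism} $P\to P'$ is
an isomorphism $\varphi\colon E\to E'$ of topological complex vector bundles,
covering $h$, such that
\begin{itemize}
\item[(a)] over $C\setminus\bt$, it takes local flat frames to local flat frames,
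\item[(b)] it is holomorphic over a neighborhood of $\bt$,
\item[(c)] $\varphi(l^{(i)}_j)=(l')^{(i)}_j$ for all $i,j$.
\end{itemize}
\end{Definition}

These conditions are preserved under composition and inversion. Over an open set
on which $h$ is holomorphic, $\varphi$ is holomorphic and carries $\nabla$ to
$\nabla'$. This follows from (a) away from $\bt$, and then from (b) and the
identity theorem at $\bt$. In particular $\varphi$ intertwines the residues, and
an $\mathrm{id}$-isomorphism is the same thing as an ordinary isomorphism.

\begin{Proposition}\label{prop:pull}
Let $h\colon(C,\bt)\to(C',\bt')$ be admissible. For every parabolic connection
$P'$ on $(C',\bt')$ there is a parabolic connection $h^*P'$ on $(C,\bt)$, unique
up to isomorphism, which has an $h$-isomorphism to $P'$. The map $h^*$ is a
bijection on isomorphism classes, and $h^*P'$ is $\balpha$-stable if and only if
$P'$ is.
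\end{Proposition}

\begin{proof}
Let $W$ be an open neighborhood of $\bt$ on which $h$ is holomorphic. Let $E$ be
the topological pull-back of $E'$, with the pulled back flags. We use two kinds
of local frames of $E$: over $C\setminus\bt$ the pull-backs of flat frames, and
over $W$ the pull-backs of holomorphic frames. A transition matrix between frames
of the first kind is locally constant. Any other transition matrix is a
holomorphic matrix composed with $h|_W$. So these frames make $E$ a holomorphic
bundle. Define $\nabla$ over $C\setminus\bt$ by declaring the frames of the first
kind flat, and over $W$ as the pull-back of $\nabla'$. The two definitions agree
on $W\setminus\bt$. The residues are those of $\nabla'$, so $\deg E=d$ by
\eqref{eq:deg}. Thus we have a parabolic connection $h^*P'$, and the natural map
$\varphi\colon E\to E'$ is an $h$-isomorphism.

If $\varphi_1,\varphi_2$ are two $h$-isomorphisms to $P'$, then
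$\varphi_2^{-1}\varphi_1$ is an $\mathrm{id}$-isomorphism, which proves
uniqueness. Since $\varphi^{-1}$ is an $h^{-1}$-isomorphism, $(h^{-1})^*$ is
inverse to $h^*$.

Let $F\subset E$ be an invariant subbundle. Away from $\bt$ it is locally spanned
by flat sections, so the same holds for $\varphi(F)$. Near $\bt$, $\varphi$ is a
holomorphic isomorphism of connections. Hence $\varphi(F)$ is an invariant
holomorphic subbundle of $E'$. The same argument applies to $\varphi^{-1}$, so the
invariant subbundles of $E$ and $E'$ correspond bijectively. By (c) and
\eqref{eq:deg} we have $\mu(\varphi(F))=\mu(F)$ for $F\neq0$. This proves the
assertion on stability.
\end{proof}

\section{Isomonodromic deformation}

Fix $o\in T$. On an affine neighborhood of $o$, take regular functions
$x_1,\ldots,x_m$ vanishing at $o$ whose differentials form a frame of
$\Omega^1_T$. The dual vector fields $\partial/\partial x_k$ are algebraic, and we
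put $w_k=D'(\partial/\partial x_k)$.

We trivialize the family of curves near $o$ by Ehresmann's construction. Let $S$
be a ball with center $o$ in the coordinates $x_k$, and let $z_i$ be a local
equation of $\tilde t_i$ at $\tilde t_i(o)$. After scaling the $z_i$ and shrinking
$S$, the maps $(z_i,f)$ identify pairwise disjoint open neighborhoods of the
$\tilde t_i(S)$ with $\{|z|<2\}\times S$. The subsets $\{|z_i|\leq1\}$ are proper
over $S$, hence closed in $\cC_S$. A partition of unity therefore gives a
$C^\infty$ splitting of the real tangent map of $f\colon\cC_S\to S$ which is the
product splitting on these subsets. Since $f$ is proper, the segment from $o$ to
$x\in S$ has a lift tangent to this splitting and starting at any given
$q\in\cC_o$. Let $h_x(q)$ be its end point. Then $(q,x)\mapsto h_x(q)$ is a
diffeomorphism $\cC_o\times S\to\cC_S$ over $S$, we have $h_o=\mathrm{id}$, and in
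the coordinates $(z_i,f)$
\begin{equation}\label{eq:product}
 h_x(z,o)=(z,x)\qquad(|z|<1).
\end{equation}
In particular each $h_x\colon\cC_o\to\cC_x$ is admissible. By Proposition
\ref{prop:pull}, the map of sets
\[
 \Phi\colon\pi^{-1}(S)\longrightarrow M_o,\qquad
 \Phi(P)=h_x^*P\quad(P\in M_x),
\]
is well defined and restricts to a bijection $M_x\to M_o$ for every $x\in S$.

\begin{Lemma}\label{lem:const}
$\Phi$ is constant along every integral curve $c\colon\Delta\to\pi^{-1}(S)$ of
$w_k$.
\end{Lemma}

\begin{proof}
It is enough to show that $\Phi\circ c$ is locally constant, so we may shrink
$\Delta$ and take $(\cE,\nabla,\{l^{(i)}_j\})$ as in Lemma \ref{lem:def}. Write
$P_u$ for its restriction to the fiber over $u$, and $h_u$ for $h_{\pi(c(u))}$.
The maps $h_u$ identify $\cC_\Delta$ with $\cC_o\times\Delta$ as a $C^\infty$
manifold, and by \eqref{eq:product} this identification is holomorphic near the
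poles. Shrinking $\Delta$ again, we may assume that \eqref{eq:local} holds on
$\{|z_i|<\delta\}\times\Delta$ for some $0<\delta<1$ and all $i$.

Take $a,b\in\Delta$. For an unmarked point $q\in\cC_o$, define
$\varphi\colon\cE|_{(q,a)}\to\cE|_{(q,b)}$ by parallel transport along the segment
$\{q\}\times[a,b]$. If $V\subset\cC_o$ is a disc without marked points, then
$\nabla$ has a flat frame on the simply connected set $V\times\Delta$, and
$\varphi$ takes its restriction at $u=a$ to its restriction at $u=b$. This is
condition (a) of Definition \ref{def:iso}.

For $0<|z_i|<\delta$, the matrix of $\varphi$ is $G(z_i,b)$, where
\[
 \frac{\partial G}{\partial u}(z,u)=-B(z,u)\,G(z,u),\qquad G(z,a)=I_r.
\]
The coefficient $B$ of this linear equation is holomorphic also at $z=0$. So
$G(z,b)$ is holomorphic and invertible on the whole disc $|z|<\delta$, and
$\varphi$ extends over the marked points and satisfies (b). Since $B(0,u)$
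preserves each $l^{(i)}_j$, so does $G(0,b)$, which is (c).

Thus $\varphi\colon P_a\to P_b$ is an $(h_b\circ h_a^{-1})$-isomorphism. The
composite $h_a^*P_a\to P_a\to P_b$ is then an $h_b$-isomorphism, and so
$h_a^*P_a\cong h_b^*P_b$.
\end{proof}

\begin{Theorem}\label{thm:gpp}
Let $g,n,r,d$ and the spectral type be arbitrary, and assume that
$\balpha$-semistability implies $\balpha$-stability. Then $D'(\pi^*\Theta_T)$ is
integrable, and the foliation $\cF$ which it defines has the geometric Painlev\'e
property. That is, given a path $\gamma\colon[0,1]\to T$ and a point
$y_0\in M_{\gamma(0)}$, exactly one path $\tilde\gamma\colon[0,1]\to M$ lies in a
leaf of $\cF$ and satisfies $\pi\circ\tilde\gamma=\gamma$ and
$\tilde\gamma(0)=y_0$.
\end{Theorem}

\begin{proof}
Take $o\in T$, and $S$ and $\Phi$ as above. For $y\in M_o$ and $x\in S$, let
$\sigma_y(x)$ be the unique point of $M_x$ which $\Phi$ sends to $y$. Then each
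$\sigma_y$ is a set-theoretic section of $\pi$ over $S$, and
\begin{equation}\label{eq:union}
 \pi^{-1}(S)=\coprod_{y\in M_o}\sigma_y(S).
\end{equation}
Let $\psi_k^u$ be the local holomorphic flow of $w_k$. Fix $y$ and $x$. For all
sufficiently small $(u_1,\ldots,u_m)\in\C^m$ we have
\[
 \sigma_y(x_1+u_1,\ldots,x_m+u_m)
 =\psi_1^{u_1}\circ\cdots\circ\psi_m^{u_m}(\sigma_y(x)).
\]
Indeed, both sides lie in the same fiber of $\pi$, because $w_k$ lifts
$\partial/\partial x_k$, and $\Phi$ sends both to $y$, by Lemma \ref{lem:const}.
The formula shows that $\sigma_y$ is holomorphic near $x$ and that
$(\partial\sigma_y/\partial x_k)(x)=w_k(\sigma_y(x))$. As $x\in S$ was arbitrary,
$\sigma_y(S)$ is an integral manifold of $D'(\pi^*\Theta_T)$ which $\pi$ maps
biholomorphically onto $S$. By \eqref{eq:union} such a manifold passes through
every point of $\pi^{-1}(S)$. Since $o$ was arbitrary, $D'(\pi^*\Theta_T)$ is
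integrable.

Let $L$ be the leaf through $y_0$, with its manifold topology. Each $\sigma_y(S)$
is either disjoint from $L$ or an open subset of $L$. So \eqref{eq:union} says that
$S$ is evenly covered by $\pi|_L$. Hence $L$ is a covering space of a connected
component of $T$, and $\gamma$ has a unique lift to $L$ starting at $y_0$.

Finally, any path in $M$ whose image lies in $L$ is continuous as a path in $L$.
Indeed, a leaf meets a foliation chart in countably many plaques, so the transverse
coordinates of the path take countably many values and are locally constant. Thus
the lift is also unique among paths in $M$ which lie in a leaf.
\end{proof}

\begin{Corollary}
The map $(\Phi,\pi)\colon\pi^{-1}(S)\to M_o\times S$ is biholomorphic. Thus
$\pi\colon M\to T$ is a holomorphic fiber bundle, and $\cF$ is a product foliation
locally over $T$.
\end{Corollary}

\begin{proof}
The curve $\eta(\tau)=\sigma_y(\tau x)$, $0\leq\tau\leq1$, joins $y$ to
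$\sigma_y(x)$ and solves $d\eta/d\tau=\sum_kx_kw_k(\eta)$. Solutions depend
holomorphically on initial values and parameters. Applying this forward and backward
in $\tau$, we see that $(y,x)\mapsto\sigma_y(x)$ and its inverse $(\Phi,\pi)$ are
holomorphic.
\end{proof}

\begin{Remark}
For special exponents, the Riemann--Hilbert morphism from $M_x$ to the character
variety can have fibers of positive dimension, because it forgets flags and
extension classes. Properness serves in \cite{Inaba} to prevent a leaf from escaping
to infinity along these fibers. The map $\Phi$ retains the local system itself and
the whole germ of the parabolic connection at each pole. Its fibers in $M_x$ are
single points, and so resonant or reducible connections need no separate treatment.
The hypothesis on $\balpha$ enters only through the definition of $D'$.
\end{Remark}

\end{document}
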